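\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Stable modular forms and the equations of the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A_g$ be the coarse moduli space of principally polarized complex abelian $g$-folds, $A_g^{ind}$ the open set of indecomposable ones, and $\Hyp_g$ the closed subvariety of $A_g^{ind}$ formed by hyperelliptic Jacobians. A \emph{stable} modular form is a sequence $F=(F_g)_{g\ge0}$ of Siegel modular forms, of level one and fixed weight, with $\Phi(F_{g+1})=F_g$, where $\Phi$ is the Siegel operator. By a theorem of Freitag [Fr] these are the linear combinations of the theta series $\Theta_P$ of positive, even, unimodular lattices $P$ of a given rank. Call $F$ a \emph{stable equation} if $F_g$ vanishes on $\Hyp_g$ for every $g$.

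No non-zero stable form vanishes on all Jacobians [CSB], but stable equations do exist. Poor [P] proved that the Schottky form $\Theta_{E_8^2}-\Theta_{D_{16}^+}$ is one. Codogni [C] gave a finite list of further examples and showed that the ideal of stable equations is generated by differences $\Theta_P-\Theta_{P'}$. In the introduction to [C] he conjectured that this ideal defines $\Hyp_g$ in $A_g^{ind}$ scheme-theoretically for every $g$, and so in particular that infinitely many pairs of lattices are involved. No finite list can define $\Hyp_g$ even locally once $g$ is large, since its codimension is $\binom{g-1}2$.

We prove that the conjecture holds in a neighbourhood of $\Hyp_g$, in every genus. Write $Z_g$ for the subscheme of $A_g^{ind}$ defined by the components $F_g$ of all stable equations.

\begin{theorem}[= \ref{main}, \ref{infinite}, \ref{low}]\label{A}
For every $g$ the reduced scheme $\Hyp_g$ is open and closed in $Z_g$. It is all of $Z_g$ if $g\le4$. The ideal of stable equations is not finitely generated, and there are infinitely many pairs of lattices, with no common orthogonal summand, whose theta series agree on every hyperelliptic Jacobian.
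\end{theorem}

So stable forms solve the weak Schottky problem for hyperelliptic curves, and with the right scheme structure. This is less than the whole conjecture: for $g\ge5$ we do not exclude further connected components of $Z_g$.

Our second result says which lattices cannot occur in such a pair. The \emph{minimum} of $P$ is the least value of $v\cdot v$ for $0\ne v\in P$.

\begin{theorem}[= \ref{six}, \ref{determined}]\label{B}
No non-trivial linear combination of the theta series of pairwise non-isometric lattices of minimum at least $6$ is a stable equation. An even unimodular lattice of minimum at least $6$ is determined by the values of its theta series on hyperelliptic Jacobians.
\end{theorem}

This corrects the list in [C, Theorem 1.4], whose third item asserts that $\Theta_P-\Theta_{P'}$ is a stable equation when $P,P'$ have rank $48$ and minimum $6$. There is no conflict with the items of rank $24$ and $32$.

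The equations needed for Theorem \ref{A} come from genus $3$, where $\Hyp_3$ is cut out by the product of the $36$ even thetanulls. A congruence modulo $4$ shows that every copy of this product inside a higher genus vanishes on every hyperelliptic Jacobian, and we average multiples of these copies into stable forms. (For earlier constructions of stable forms from thetanulls see [SM].) For Theorem \ref{B} we expand a modular form along a degenerating family of covers of the line. This technique is used in [CSB] and, for $n$-gonal curves with $n\ge3$, in [SB], in both cases with one node and to first order. For double covers the first order term is tangent to $\Hyp_g$. We therefore go to second order at arbitrarily many nodes, and then let the nodes collide.

\section{Thetanulls}

Put $\Gamma_g=\mathrm{Sp}_{2g}(\Z)$, acting on Siegel space $\HH_g$, and $e(x)=\exp(2\pi ix)$. For $u=(a,b)$ and $u'=(a',b')$ in $\Z^{2g}$ put $q(u)=a\cdot b$ and $\la u,u'\ra=a\cdot b'-b\cdot a'$. We normalize the thetanulls by
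$$\theta_u(\tau)=\sum_{k\in\Z^g}e\left(\tfrac12\,{}^t(k+\tfrac a2)\tau(k+\tfrac a2)+\tfrac12k\cdot b+\tfrac18a\cdot b\right),$$
which differs from the usual definition by an eighth root of unity. Then
\begin{equation}\label{period}
\theta_{u+2w}=(-1)^{q(w)}\,i^{\la u,w\ra}\,\theta_u\qquad(w\in\Z^{2g}).
\end{equation}
The class of $u$ in $\F_2^{2g}$ is its \emph{characteristic}, and is \emph{even} if $q(u)$ is even.

We recall the transformation law [M, II.5], [I1, V]. The group $\Gamma_g$ permutes the thetanulls, up to roots of unity and the factor $\det(C\tau+D)^{1/2}$, and in weight $4$ it permutes their eighth powers exactly. The resulting action on characteristics is affine with symplectic linear part, preserves parity, and is transitive on the even characteristics. Let $\Gamma_g^\theta$ be the stabilizer of the characteristic $0$. For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma_g^\theta$ put $\gamma\cdot(a,b)=(Da-Cb,Ab-Ba)$. Then
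\begin{equation}\label{transf}
\theta_{\gamma\cdot u}(\gamma\tau)=\kappa(\gamma)\det(C\tau+D)^{1/2}\,\theta_u(\tau),
\end{equation}
where $\kappa(\gamma)^8=1$ and $\kappa(\gamma)$ does not depend on $u$. Reduction modulo $2$ identifies $\Gamma_g^\theta/\Gamma_g(2)$ with the orthogonal group of $(\F_2^{2g},q)$.

Now let $C$ be hyperelliptic of genus $g$, with branch set $\mathcal B$. We use the following description [M, IIIa]. The $2$-torsion points of the Jacobian are the even subsets of $\mathcal B$ modulo complements; addition is symmetric difference and the Weil pairing is $|w\cap w'|$ modulo $2$. The theta characteristics are the subsets $S$ with $|S|\equiv g+1\pmod2$, again modulo complements, and the one given by $S$ has $h^0=|d(S)|$, where
$$d(S)=\tfrac12\bigl(|S|-g-1\bigr).$$
Thus $S$ is even when $d(S)$ is even, and its thetanull is non-zero exactly when $d(S)=0$.

Let $W\subset\F_2^{2g}$ be a non-degenerate subspace of dimension $6$. A coset of $W$ contains either $36$ or $28$ even characteristics. In the first case we call the set $\mathcal A$ of these $36$ a \emph{configuration}, and write $\chi_{\mathcal A}$ for the product of the corresponding thetanulls. The group $\Gamma_g$ permutes the configurations.

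\begin{proposition}\label{config}
Every $\chi_{\mathcal A}$ vanishes at every hyperelliptic period matrix.
\end{proposition}

\begin{proof}
Represent $2$-torsion points by the even subsets that omit a fixed branch point, so that $W$ becomes a space of subsets of $\mathcal B$. For $\beta\in\mathcal B$ there is a unique $p_\beta\in W$ such that, for $w\in W$, we have $\la p_\beta,w\ra=1$ exactly when $\beta\in w$. Fix $S$ representing an element of $\mathcal A$, and put $s_\beta=1$ if $\beta\in S$ and $s_\beta=-1$ otherwise. Then
$$d(S+w)=\tfrac14\sum_\beta s_\beta(-1)^{\la p_\beta,w\ra}.$$
The parity of $S+w$ is a quadratic form $q_W(w)$ on $W$ with $36$ zeros. So there is a symplectic basis $e_1,f_1,\dots,e_3,f_3$ of $W$ with $q_W(p)=\sum_k\la p,e_k\ra\la p,f_k\ra$, and
$$\sum_{q_W(w)=0}(-1)^{\la p,w\ra}=32\,\delta_{p,0}+4(-1)^{q_W(p)}.$$
Hence, modulo $4$,
$$\sum_{q_W(w)=0}d(S+w)\equiv\sum_\beta s_\beta(-1)^{q_W(p_\beta)}\equiv\sum_\beta s_\beta+2\sum_\beta q_W(p_\beta).$$
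Here $\sum s_\beta=4d(S)$, while modulo $2$
$$\sum_\beta q_W(p_\beta)\equiv\sum_{k=1}^3|e_k\cap f_k|\equiv3.$$
So the sum of the $d(S+w)$ over $q_W(w)=0$ is $2$ modulo $4$, and one of them is non-zero.
\end{proof}

For the rest of this section $g\ge3$, the point $\tau_0\in\HH_g$ is a period matrix of $C$, and $\mathcal X$ is the set of its characteristics with $h^0=2$.

\begin{lemma}\label{single}
Each $X\in\mathcal X$ lies in a configuration $\mathcal A_X$ whose other $35$ thetanulls are non-zero at $\tau_0$.
\end{lemma}

\begin{proof}
Represent $X$ by a set $S$ with $g+5$ elements, choose seven of them, and let $W$ consist of the even subsets of those seven. This space is non-degenerate of dimension $6$, and $d(S+w)=2-|w|/2$. The even characteristics in $X+W$ are given by $w=\emptyset$ and by the $35$ sets with $|w|=4$, and for the latter $d=0$.
\end{proof}

The next lemma is a form of the description of the hyperelliptic locus due to Mumford and Salvati Manni (see [C, \S4]). Let $\cO$ be the analytic local ring of $\HH_g$ at $\tau_0$, and $I\subset\cO$ the radical ideal of the preimage of $\Hyp_g$.

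\begin{lemma}\label{local}
The $\theta_X$ with $X\in\mathcal X$ generate $I$.
\end{lemma}

\begin{proof}
All hyperelliptic period matrices have the same number of non-zero thetanulls. Those near $\tau_0$ therefore have the same non-zero thetanulls as $\tau_0$, so that $\theta_X\in I$.

Write $C$ as $y^2=f(x)$ with $\deg f=2g+2$. Identify $H^0(K_C)$ with the polynomials of degree at most $g-1$, and its symmetric square with symmetric polynomials in $x,x'$. Then $X=g^1_2+D$, where $D$ is a sum of $g-3$ distinct Weierstrass points; let $P_D$ be the monic polynomial whose roots are their images. By the heat equation and the Riemann--Kempf theorem [ACGH, VI.2], the differential of $\theta_X$ at $\tau_0$ is a non-zero multiple of the quadric $(P_D)(x^2P_D)-(xP_D)^2$, that is, of
$$(x-x')^2P_D(x)P_D(x').$$
Fix $g-1$ branch points, and let $D$ run over the complements of pairs $\{\beta,\beta'\}$ among them. The polynomial attached to one pair is non-zero at $(\beta,\beta')$ and vanishes at all the other pairs. So $\binom{g-1}2$ of the $\theta_X$ have independent differentials. They define a smooth germ of dimension $2g-1=\dim\Hyp_g$, which contains the hyperelliptic germ and hence equals it.
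\end{proof}

\section{Modular forms vanishing on $\Hyp_g$}

A homogeneous polynomial $M$ in the thetanulls, of degree $n$ divisible by $8$, is a modular form of weight $n/2$ for Igusa's group $\Gamma_g(4,8)$, which is normal in $\Gamma_g$ and acts freely on $\HH_g$. Its trace
$$\Tr(M)=\sum_{\gamma\in\Gamma_g(4,8)\backslash\Gamma_g}M|\gamma$$
has level one.

\begin{proposition}\label{extend}
Let $M=\theta_{m_1}\cdots\theta_{m_n}$, where $8\mid n$ and the $m_j\in\{0,1\}^{2g}$ are even. Assume that the set of the $m_j$ contains $0$, spans $\F_2^{2g}$ and contains a configuration. Then $\Tr(M)$ is the genus $g$ component of a stable equation.
\end{proposition}

\begin{proof}
For $w\in\Z^{2g}$ let $N(w)$ be the number of $j$ with $\la m_j,w\ra$ odd. By \eqref{period} and \eqref{transf}, the element of $\Gamma_g(2)$ that acts by $u\mapsto u+2\la u,w\ra w$ multiplies $M$ by $(\pm i)^{N(w)}$. So $\Tr(M)=0$, and there is nothing to prove, unless $4\mid N(w)$ for all $w$. Assume this. Then the matrix $(N_{kl})=\sum_jm_j\,{}^tm_j$ has even entries and its diagonal entries are divisible by $4$.

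For $h\ge0$ let $\cU_h$ be the set of linear maps $U:\F_2^{2g}\to\F_2^{2h}$ that preserve $q$. It is empty if $h<g$. Lift $U\in\cU_h$ to an integer matrix with columns $u_1,\dots,u_{2g}$ and define a function on $\HH_h$ by
$$M_U=c(U)\prod_{j=1}^n\theta_{Um_j},\qquad c(U)=\prod_{k<l}i^{\,(N_{kl}/2)\la u_k,u_l\ra}.$$
If $u_k$ is replaced by $u_k+2w$ then, by \eqref{period}, the product of thetanulls is multiplied by
$$(-1)^{N_{kk}q(w)}\prod_li^{\,N_{kl}\la u_l,w\ra}=\prod_{l\ne k}(-1)^{(N_{kl}/2)\la u_l,w\ra},$$
and $c(U)$ is multiplied by the same sign. So $M_U$ does not depend on the lift. For $\gamma\in\Gamma_h^\theta$ we have $c(\gamma\cdot U)=c(U)$, and \eqref{transf} gives $M_{\gamma\cdot U}|\gamma=M_U$. Hence
$$f_h=\sum_{U\in\cU_h}M_U\qquad\hbox{and}\qquad G_h=\sum_{\gamma\in\Gamma_h^\theta\backslash\Gamma_h}f_h|\gamma$$
are modular forms of weight $n/2$, for $\Gamma_h^\theta$ and $\Gamma_h$ respectively. Since $\cU_g=\Gamma_g^\theta/\Gamma_g(2)$, the form $G_g$ is a non-zero constant times $\Tr(M)$. Each $U$ takes configurations to configurations, so each term $M_U|\gamma$ is divisible by some $\chi_{\mathcal A}$. By Proposition \ref{config}, $G_h$ vanishes on $\Hyp_h$.

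It remains to compute $\Phi$. On block diagonal matrices $\tau'\oplus z$, with $z\in\HH_1$, we have $\theta_u=\theta_{u'}(\tau')\theta_{(a_h,b_h)}(z)$. As $\operatorname{Im}z\to\infty$ the last factor tends to $0$ if $a_h$ is odd and to $1$ if $a_h=0$. Because the $m_j$ span, $\Phi(M_U)=0$ unless the row $a_h$ of $U$ is zero modulo $2$. In that case lift this row to zero, and let $U'\in\cU_{h-1}$ be obtained by deleting the rows $a_h$ and $b_h$. Then $c(U)=c(U')$ and $\Phi(M_U)=M_{U'}$. The row $b_h$ is arbitrary, so
$$\Phi(f_h)=2^{2g}f_{h-1}.$$
The cosets $\Gamma_h^\theta\gamma$ correspond to the even characteristics $m$, by the rule that $\gamma$ takes $\theta_0$ to a multiple of $\theta_m$. As $\theta_0$ divides $M$, the form $f_h|\gamma$ is $\theta_m$ times a polynomial in the thetanulls, and is killed by $\Phi$ if the co-ordinate $a_h$ of $m$ is odd. The remaining cosets are represented by $\gamma'\times\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, with $\gamma'\in\Gamma_{h-1}^\theta\backslash\Gamma_{h-1}$ and $b\in\{0,1\}$, and for these $\Phi(f_h|\gamma)=\Phi(f_h)|\gamma'$. Therefore $\Phi(G_h)=2^{2g+1}G_{h-1}$, and $(2^{-(2g+1)h}G_h)_h$ is a stable equation.
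\end{proof}

We shall use the theorem of Igusa and Mumford that the even thetanulls define an injective immersion of $\Gamma_g(4,8)\backslash\HH_g$ into projective space ([I1, V]; see also the introduction to [FSM]).

\begin{theorem}\label{main}
For every $g$ the reduced scheme $\Hyp_g$ is open and closed in $Z_g$.
\end{theorem}

\begin{proof}
We can assume that $g\ge3$, as otherwise $\Hyp_g=A_g^{ind}$. Since $\Hyp_g$ is a closed subscheme of $Z_g$, it is enough to compare their ideals in the analytic local ring of $A_g$ at a point of $\Hyp_g$. Represent this point by $\tau_0\in\HH_g$ with $\theta_0(\tau_0)\ne0$, let $\Sigma$ be the stabilizer of $\tau_0$ in $\Gamma_g$, and let $\mathfrak m$ be the maximal ideal of $\cO$. The local ring in question is $\cO^\Sigma$ and the ideal of $\Hyp_g$ is $I^\Sigma$. Let $\mathfrak a\subset I^\Sigma$ be the ideal of $Z_g$.

Let $\mathcal N$ be the set of characteristics whose thetanulls are non-zero at $\tau_0$. It contains $0$, and every two-element subset of $\mathcal B$ is a difference of two of its elements, so it spans $\F_2^{2g}$. For $X\in\mathcal X$ put
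$$M_X=\chi_{\mathcal A_X}\,\theta_0^4\prod_{m\in\mathcal N}\theta_m^8.$$
By Lemma \ref{single} this is $\theta_X$ times a unit of $\cO$. Proposition \ref{extend} applies to the product of $M_X$ with any monomial of degree divisible by $8$. Choose $r\ge1$ such that the level one form $E=\sum_m\theta_m^{8r}$ is non-zero at $\tau_0$; this is possible because the $\theta_m(\tau_0)$ are not all zero.

Take $\psi\in I^\Sigma$ and $k\ge1$. By Lemma \ref{local}, $\psi$ lies in the ideal of $\cO$ generated by the $M_X$. The orbit $\Gamma_g\tau_0$ has finite image in $\Gamma_g(4,8)\backslash\HH_g$. By the theorem of Igusa and Mumford, homogeneous polynomials in the thetanulls of any large degree have arbitrary $k$-jets along this finite set. So for large $s$ there are such polynomials $L_X$, with $\deg(M_XL_X)=8rs$, for which the function
$$\Xi=E^{-s}\sum_XM_XL_X$$
is congruent to $\psi$ modulo $\mathfrak m^k$ and vanishes to order $k$ at the other points of the finite set. Exactly $|\Sigma|$ cosets of $\Gamma_g(4,8)$ fix the image of $\tau_0$, and $\psi$ is $\Sigma$-invariant, so that
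$$E^{-s}\sum_X\Tr(M_XL_X)=\sum_\gamma\Xi\circ\gamma\equiv|\Sigma|\,\psi\pmod{\mathfrak m^k}.$$
The left side lies in $\mathfrak a$, by Proposition \ref{extend}. Thus $\psi\in\mathfrak a\cO+\mathfrak m^k$ for every $k$, and $\psi\in\mathfrak a\cO$ by Krull's intersection theorem. Averaging over $\Sigma$ gives $\psi\in\mathfrak a$.
\end{proof}

\begin{corollary}\label{infinite}
The ideal of stable equations is not finitely generated. There are infinitely many pairs $P,P'$ of even unimodular lattices of equal rank, with no common orthogonal summand, such that $\Theta_P=\Theta_{P'}$ on every $\Hyp_g$.
\end{corollary}

\begin{proof}
If $r$ forms generated the ideal then every irreducible component of every $Z_g$ would have codimension at most $r$. But $\Hyp_g$ is a component of codimension $\binom{g-1}2$.

By [C, Theorem 1.2] the ideal is generated by the differences $\Theta_P-\Theta_{P'}$ that it contains. A common summand $R$ of $P$ and $P'$ contributes a factor $\Theta_R$. This factor can be cancelled, because $\Hyp_g$ is irreducible and $\Theta_R$ takes the value $1$ at the zero-dimensional cusp, which lies in its closure. So the differences with no common summand generate the ideal, and they must be infinite in number.
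\end{proof}

\begin{corollary}\label{low}
Every $\chi_{\mathcal A}$ vanishes at every point of $Z_g$. If $g\le4$ then $Z_g=\Hyp_g$ as schemes.
\end{corollary}

\begin{proof}
Apply the proof of Proposition \ref{extend} to the $8r$th power of the product of the $36$ even thetanulls of genus $3$. Every $c(U)$ is $1$, and $G_g=\sum_{\mathcal A}n_{\mathcal A}\chi_{\mathcal A}^{8r}$ with integers $n_{\mathcal A}$ independent of $r$. They are all positive, since any configuration can be moved by $\Gamma_g$ so as to contain $0$, and then spans a subspace isometric to $(\F_2^6,q)$. If these power sums vanish at a point for all $r\ge1$, then so does each $\chi_{\mathcal A}$.

By Theorem \ref{main} the second assertion need only be checked on points. An indecomposable abelian threefold with a vanishing even thetanull is a hyperelliptic Jacobian. For $g=4$ the Schottky form is a stable equation [P] and its zero locus is the closure of the Jacobian locus [I2], so a point of $Z_4$ is the Jacobian of a smooth curve. A non-hyperelliptic curve of genus $4$ has at most one vanishing even thetanull. As $\Gamma_4$ is transitive on the $136$ even characteristics, some configuration avoids it, and such a curve does not lie in $Z_4$.
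\end{proof}

\section{Variations}

Let $C$ be the curve $y^2=f(x)$, of genus $g\ge1$, with involution $\iota$, and assume that $f(0)\ne0$. Take a small disc $D$ about $x=0$ and identify it with one of the two discs above it in $C$. Fix a symplectic homology basis supported away from these two discs. Let $\omega_1,\dots,\omega_g$ be the normalized differentials and $\tau$ the period matrix.

Let $B$ be the fundamental bidifferential [F]. It is symmetric, has a double pole of biresidue $1$ on the diagonal, has zero $A$-periods, and its $k$th $B$-period is $2\pi i\omega_k$. These properties show that it is invariant under $\iota\times\iota$. So $B^-(p,p')=B(p,p')-B(p,\iota p')$ is symmetric, and is anti-invariant in each variable. On $D\times D$
$$B^-=\Bigl(\frac1{(x-x')^2}+b(x,x')\Bigr)dx\,dx',$$
with $b$ holomorphic.

Choose distinct $a_1,\dots,a_m\in D$ and consider, for small $t=(t_1,\dots,t_m)$, the curve
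$$C_t:\qquad Y^2=f(x)\prod_{\lambda=1}^m\bigl((x-a_\lambda)^2-4t_\lambda\bigr).$$
It is smooth and hyperelliptic of genus $g+m$ when no $t_\lambda$ is zero. Outside small discs about the $a_\lambda$ the square roots of the new factors are single-valued, and they identify $C_t$ with $C$. Over the disc about $a_\lambda$ the curve has the equation $w^2=z^2-4t_\lambda$, where $z=x-a_\lambda$, so that $t_\lambda$ is a smoothing parameter for a node. Extend the homology basis of $C$ to one of $C_t$, taking the vanishing cycles as the new $A$-cycles. By the standard theory of such degenerations ([F, III], [Y]) the period matrix is
\begin{equation}\label{T}
T(t)=\frac1{2\pi i}\operatorname{diag}(0,\dots,0,\log t_1,\dots,\log t_m)+(\hbox{a matrix holomorphic at }t=0),
\end{equation}
and its upper left $g\times g$ block $\tau(t)$ has $\tau(0)=\tau$.

We compute $\tau(t)$ modulo the ideal $\mathfrak t=(t_1^3,\dots,t_m^3)$. Vectors and matrices will be indexed by the pairs $(\lambda,r)$ with $1\le\lambda\le m$ and $r=0,1,2$. Let $\mu_j$ be the vector whose entry $(\lambda,r)$ is the $r$th Taylor coefficient of $\omega_j/dx$ at $a_\lambda$. Let $K$ be the symmetric matrix of Taylor coefficients at $(a_\lambda,a_{\lambda'})$ of $B^-/dx\,dx'$ if $\lambda\ne\lambda'$, and of $b$ if $\lambda=\lambda'$. Let $Q$ be block diagonal, with blocks
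$$Q(t_\lambda)=\begin{pmatrix}2t_\lambda&0&2t_\lambda^2\\0&t_\lambda^2&0\\2t_\lambda^2&0&0\end{pmatrix}.$$

\begin{proposition}\label{second}
$\tau_{jk}(t)\equiv\tau_{jk}+4\pi i\;{}^t\mu_k\,Q(1-KQ)^{-1}\mu_j\pmod{\mathfrak t}$.
\end{proposition}

\begin{proof}
Let $\eta$ be the $j$th normalized differential on $C_t$, where $j\le g$. It is anti-invariant and depends holomorphically on $t$. Its period around the $\lambda$th vanishing cycle is zero, so on the annulus $w^2=z^2-4t_\lambda$ it has an anti-invariant primitive
$$\phi=w\,(c_0+c_1z+c_2z^2+\cdots).$$
On the end of the annulus that lies in $D$ we have $w\equiv z-2t_\lambda z^{-1}-2t_\lambda^2z^{-3}$. So the polar part of $\phi$ there is
$$\phi_-\equiv-(2t_\lambda c_0+2t_\lambda^2c_2)z^{-1}-2t_\lambda^2c_1z^{-2}-2t_\lambda^2c_0z^{-3}.$$
Write $\sum_{r\ge0}J_{\lambda,r}z^r$ for the regular part of $\eta/dz$. Then
$$J_{\lambda,0}=c_0-2t_\lambda c_2+O(t_\lambda^2),\quad J_{\lambda,1}=2c_1+O(t_\lambda),\quad J_{\lambda,2}=3c_2+O(t_\lambda),$$
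and substitution gives $\phi_-\equiv-\sum_r(QJ)_{\lambda,r}z^{-r-1}$.

Thus, modulo $\mathfrak t$, the form $\eta$ extends to an anti-invariant differential of the second kind on $C$, with known polar parts and with the same $A$-periods as $\omega_j$. Let $B^-_{\lambda,r}$ be the $r$th Taylor coefficient of $B^-/dx'$ at $x'=a_\lambda$. It is anti-invariant, has polar part $d(-z^{-r-1})$ at $a_\lambda$, has zero $A$-periods, and its $k$th $B$-period is $4\pi i(\mu_k)_{\lambda,r}$. Therefore
$$\eta\equiv\omega_j+\sum_{\lambda,r}(QJ)_{\lambda,r}B^-_{\lambda,r}.$$
Comparing regular parts gives $J\equiv\mu_j+KQJ$, and taking $B$-periods gives $\tau_{jk}(t)\equiv\tau_{jk}+4\pi i\,{}^t\mu_kQJ$.
\end{proof}

\section{The case of minimum at least $6$}

To let the points $a_\lambda$ collide we use the standard formalism of free bosons. Let $\cH$ be the polynomial ring in the components of vectors $\alpha_1,\alpha_2,\dots$, each of length $n$. This is the Heisenberg vertex algebra of rank $n$ [K]. Its generating fields are the components of $\sum_r\alpha(r)x^{-r-1}$, where $\alpha(0)=0$ and, for $r>0$, $\alpha(-r)$ is multiplication by $\alpha_r$ and $\alpha(r)=r\,\partial/\partial\alpha_r$. We write $Y(R,x)=\sum R_{(k)}x^{-k-1}$ for the field of $R\in\cH$. By Weyl's first fundamental theorem the ring of invariants $\cH^{O(n)}$ is generated by the products $\alpha_r\cdot\alpha_s$. Put
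$$\Psi_1=\alpha_1\cdot\alpha_1,\qquad\Psi_2=\tfrac12\alpha_2\cdot\alpha_2+2\alpha_1\cdot\alpha_3+\tfrac12(\alpha_1\cdot\alpha_1)^2,$$
so that, for a single variable $t$,
\begin{equation}\label{psi}
\exp\Bigl(\tfrac12\sum_{r,s=0}^2Q(t)_{rs}\,\alpha_{r+1}\cdot\alpha_{s+1}\Bigr)\equiv1+t\Psi_1+t^2\Psi_2\pmod{t^3}.
\end{equation}

It is known that $\cH^{O(n)}$ is generated in weights $2$ and $4$ (see [L]). We include the short argument for these particular generators.

\begin{lemma}\label{generate}
$\Psi_1$ and $\Psi_2$ generate $\cH^{O(n)}$ as a vertex algebra.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the subalgebra that they generate. Since
$$(\Psi_1)_{(-1)}\Psi_1=(\alpha_1\cdot\alpha_1)^2+4\alpha_1\cdot\alpha_3,$$
it contains $\alpha_2\cdot\alpha_2$. The operators $(\Psi_1)_{(0)}$ and $(\alpha_2\cdot\alpha_2)_{(2)}$ are the derivations of the polynomial ring given by $\alpha_r\mapsto2r\alpha_{r+1}$ and $\alpha_r\mapsto-2r^2(r+1)\alpha_{r+1}$. Put $\Omega_{r,s}=(r-1)!\,(s-1)!\,\alpha_r\cdot\alpha_s$. If $\Omega_{r,s}\in\mathcal V$, then $\mathcal V$ contains
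$$\Omega_{r+1,s}+\Omega_{r,s+1}\qquad\hbox{and}\qquad r(r+1)\Omega_{r+1,s}+s(s+1)\Omega_{r,s+1}.$$
Whether or not $r=s$, it follows that it contains $\Omega_{r+1,s}$ and $\Omega_{r,s+1}$. So it contains every $\Omega_{r,s}$. Finally, if $R$ is an invariant polynomial of degree $d$, then $(\Omega_{r,s})_{(-1)}R-\Omega_{r,s}R$ is an invariant polynomial of degree at most $d$. Induction on the degree completes the proof.
\end{proof}

The \emph{Gaussian functional} on a polynomial ring, with mean $\nu$ and symmetric covariance matrix $K$, is
$$E(R)=\Bigl(\exp\bigl(\tfrac12\textstyle\sum K_{rs}\partial_r\partial_s\bigr)R\Bigr)(\nu).$$
If $\xi$ is the vector of variables and $Q$ is symmetric with nilpotent entries, then the usual Gaussian integral gives the formal identity
\begin{equation}\label{gauss}
E\bigl(\exp\tfrac12{}^t\xi Q\xi\bigr)=\det(1-KQ)^{-1/2}\exp\bigl(\tfrac12{}^t\nu\,Q(1-KQ)^{-1}\nu\bigr).
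\end{equation}

\begin{theorem}\label{six}
Let $F=\sum c_P\Theta_P$, where $P$ runs over pairwise non-isometric even unimodular lattices of rank $n$ and minimum at least $6$. If $F$ is a stable equation then every $c_P$ is zero.
\end{theorem}

\begin{proof}
Embed each $P$ isometrically in $\R^n$, so that
$$F_g(\tau)=\sum_Pc_P\sum_{v\in P^g}\epsilon_v(\tau),\qquad\epsilon_v(\tau)=\exp\Bigl(\pi i\sum_{j,k}(v_j\cdot v_k)\tau_{jk}\Bigr).$$
Fix $g$ and use the notation of the previous section. Substitute \eqref{T} into the series for $F_{g+m}$. A term with $v_{g+\lambda}\ne0$ is divisible by $t_\lambda^3$, because $v_{g+\lambda}\cdot v_{g+\lambda}\ge6$. The other terms add up to $F_g(\tau(t))$. Since $C_t$ is hyperelliptic, $F_{g+m}(T(t))=0$, and so
\begin{equation}\label{vanish}
F_g(\tau(t))\equiv0\pmod{\mathfrak t}
\end{equation}
for every $m$ and all distinct $a_1,\dots,a_m\in D$.

Put $J(x)=\sum_{r\ge1}\alpha_rx^{r-1}$ and fix $\rho$ with $\rho^2=-8\pi^2$. For $v\in(\R^n)^g$ let $E_v$ be the Gaussian functional on $\cH$ for which $J(x)$ has mean $\rho\sum_jv_j\,\omega_j/dx$, and its components are uncorrelated, each with covariance $b(x,x')$. For $R\in\cH$ the value $E_v(R)$ is a polynomial in $v$, so we can define a linear form on $\cH$ by the convergent sum
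$$\ell(R)=\sum_Pc_P\sum_{v\in P^g}\epsilon_v(\tau)E_v(R).$$

\begin{lemma}\label{ell}
$\ell$ vanishes on $\cH^{O(n)}$.
\end{lemma}

\begin{proof}
Wick's theorem [K, 3.3] computes $Y(R_1,a_1)\cdots Y(R_m,a_m)1$ as follows. In $R_\lambda$ replace $\alpha_{r+1}$ by the $r$th Taylor coefficient of $J$ at $a_\lambda$; multiply; sum over all contractions between different factors, using the kernel $(x-x')^{-2}$ in each component; and expand in the region $|a_1|>\cdots>|a_m|$. Applying $E_v$ adds the contractions with kernel $b$. Hence
$$E_v\bigl(Y(R_1,a_1)\cdots Y(R_m,a_m)1\bigr)$$
is the Laurent expansion in this region of $E_{v,a}(R_1\otimes\cdots\otimes R_m)$, where $E_{v,a}$ is a Gaussian functional on $\cH^{\otimes m}$. On the variables $\alpha_1,\alpha_2,\alpha_3$ of the $m$ factors its mean is $\rho\sum_jv_j\mu_j$ and its covariance, in each of the $n$ components, is the matrix $K$ of Proposition \ref{second}.

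Since $\frac12\rho^2=\pi i\cdot4\pi i$, that proposition together with \eqref{psi} and \eqref{gauss} gives
$$\epsilon_v(\tau)\,E_{v,a}\Bigl(\bigotimes_\lambda(1+t_\lambda\Psi_1+t_\lambda^2\Psi_2)\Bigr)\equiv\det(1-KQ)^{-n/2}\,\epsilon_v(\tau(t))\pmod{\mathfrak t}.$$
The determinant does not depend on $P$ or $v$. Multiply by $c_P$ and sum over $P$ and $v$; by \eqref{vanish} the right side becomes zero. The coefficient of $t_1^{e_1}\cdots t_m^{e_m}$, with each $e_\lambda\in\{1,2\}$, now shows that
$$\ell\bigl(Y(\Psi_{e_1},a_1)\cdots Y(\Psi_{e_m},a_m)1\bigr)=0.$$
(Laurent expansion commutes with the sum over $v$, as the polynomials in $v$ that occur have degree at most $4m$.) Also $\ell(1)=F_g(\tau)=0$. The coefficients of these series, together with $1$, span the vertex subalgebra generated by $\Psi_1$ and $\Psi_2$. Now apply Lemma \ref{generate}.
\end{proof}

The $\omega_j$ are linearly independent, so the matrix of their Taylor coefficients at $0$ has rank $g$. There are therefore linear combinations $\xi_1,\dots,\xi_g$ of the vectors $\alpha_r$ with $E_v(\xi_j)=v_j$ for all $v$. If $p$ is an $O(n)$-invariant polynomial on $(\R^n)^g$, then $p(\xi)\in\cH^{O(n)}$, and $E_v(p(\xi))-p(v)$ is an invariant polynomial of smaller degree. By Lemma \ref{ell} and induction on the degree,
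$$\sum_Pc_P\sum_{v\in P^g}p(v)\,\epsilon_v(\tau)=0$$
for every such $p$. Taking $p$ to be a monomial in the $v_j\cdot v_k$ shows that all partial derivatives of $F_g$ vanish at $\tau$. So $F_g=0$.

Take $g=n$. The Gram matrix of a basis of $P$ is represented by $P$ and by no other unimodular lattice of rank $n$, so the corresponding Fourier coefficient of $F_n$ is $c_P|\mathrm{Aut}(P)|$. Hence $c_P=0$.
\end{proof}

\begin{corollary}\label{determined}
Let $P,P'$ be even unimodular lattices of the same rank, and assume that $P$ has minimum at least $6$. If $\Theta_P=\Theta_{P'}$ on every $\Hyp_g$, then $P$ and $P'$ are isometric.
\end{corollary}

\begin{proof}
The case $g=1$ shows that $P'$ has the same minimum as $P$, and Theorem \ref{six} applies.
\end{proof}

For example, the extremal lattices $P_{48p}$ and $P_{48q}$ of rank $48$ have minimum $6$ and are not isometric [CS]. Their theta series therefore differ at some hyperelliptic Jacobian. The argument gives no bound for its genus.

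\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[C]{C}
G.~Codogni, \emph{Hyperelliptic Schottky problem and stable modular forms}, Documenta Math. \textbf{21} (2016), 445--466, and arXiv:1306.1183.

\bibitem[CSB]{CSB}
G.~Codogni and N.I.~Shepherd-Barron, \emph{The non-existence of stable Schottky forms}, Compositio Math. \textbf{150} (2014), 679--690.

\bibitem[CS]{CS}
J.H.~Conway and N.J.A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[F]{F}
J.~Fay, \emph{Theta functions on Riemann surfaces}, LNM \textbf{352}, Springer, 1973.

\bibitem[Fr]{Fr}
E.~Freitag, \emph{Stabile Modulformen}, Math. Ann. \textbf{230} (1977), 197--211.

\bibitem[FSM]{FSM}
E.~Freitag and R.~Salvati~Manni, \emph{On the variety associated to the ring of theta constants in genus $3$}, Amer. J. Math. \textbf{141} (2019).

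\bibitem[I1]{I1}
J.-I.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem[I2]{I2}
J.-I.~Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 531--545.

\bibitem[K]{K}
V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[L]{L}
A.R.~Linshaw, \emph{Invariant theory and the Heisenberg vertex algebra}, arXiv:1006.5620.

\bibitem[M]{M}
D.~Mumford, \emph{Tata lectures on theta, I and II}, Birkh\"auser, 1983 and 1984.

\bibitem[P]{P}
C.~Poor, \emph{Schottky's form and the hyperelliptic locus}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1987--1991.

\bibitem[SM]{SM}
R.~Salvati~Manni, \emph{Thetanullwerte and stable modular forms}, Amer. J. Math. \textbf{111} (1989), 435--455.

\bibitem[SB]{SB}
N.I.~Shepherd-Barron, \emph{Siegel modular forms and the gonality of curves}, arXiv:1306.6253.

\bibitem[Y]{Y}
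A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. \textbf{3} (1980), 114--143.

\end{thebibliography}
\end{document}
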